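\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\bag}{bag}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title[Chordal graph isomorphism and leafage]{Chordal graph isomorphism is single-exponential in the leafage: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isomorphism problem is as hard for chordal graphs as for arbitrary graphs. Arvind, Nedela, Ponomarenko and Zeman, and independently A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y, proved that it becomes fixed-parameter tractable when the parameter is the leafage~$\ell$, the least number of leaves of a tree whose subtrees represent the graph. We give a short proof of this theorem, with the running time $2^{O(\ell)}n^{O(1)}$. The main observation is that a chordal graph without nontrivial modules is the intersection graph of the hyperedges of a canonical hypergraph whose vertex color classes have size at most~$3\ell$.
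\end{abstract}

\maketitle

\section{Introduction}

The best known general algorithm for graph isomorphism, due to Babai~\cite{Babai}, takes quasipolynomial time. For a given graph parameter $k$, one may ask whether the problem is fixed-parameter tractable (FPT), that is, solvable in time $f(k)n^{O(1)}$ on graphs with $n$ vertices. The answer is positive, for example, for treewidth~\cite{LPPS}.

This paper is about \emph{chordal} graphs, those in which every induced cycle is a triangle. By a theorem of Gavril~\cite{Gavril}, they are exactly the intersection graphs of subtrees of a tree. The least possible number of leaves of this tree is the \emph{leafage} $\ell(X)$ of the graph $X$~\cite{LMW}. We write $\fK_\ell$ for the class of chordal graphs $X$ with $\ell(X)\le\ell$. Thus $\fK_2$ is the class of interval graphs. Lueker and Booth~\cite{LB} tested isomorphism in $\fK_2$ in linear time, and showed that for unrestricted leafage the problem is as hard as for arbitrary graphs.

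Arvind, Nedela, Ponomarenko and Zeman~\cite{ANPZ} proved that isomorphism in $\fK_\ell$ is FPT. Their function $f$ is polynomial in $(\ell2^\ell)!$, and they asked for a better one. Fixed-parameter tractability was proved independently by A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y~\cite{AH-T}.

\medskip
\noindent\textbf{Results of this paper}
\smallskip

We give a short proof of both main theorems of~\cite{ANPZ}, with a single-exponential function~$f$.

\begin{theorem}\label{thm:iso}
Isomorphism of two vertex colored $n$-vertex graphs in $\fK_\ell$ can be tested in time $2^{O(\ell)}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:aut}
Generators of the automorphism group of a vertex colored $n$-vertex graph in $\fK_\ell$ can be computed in time $2^{O(\ell)}n^{O(1)}$.
\end{theorem}

The algorithms are deterministic, and they are given neither $\ell$ nor a representation by subtrees. They are correct for all chordal graphs.

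The proof has three steps: (a) pass to prime graphs by modular decomposition, (b) encode a prime chordal graph by a hypergraph with small vertex color classes, and (c) apply the hypergraph isomorphism test of Arvind, Das, K\"obler and Toda~\cite{ADKT}. Step~(a) is standard; see, e.g., \cite{Schweitzer}. The new part is step~(b).

\begin{theorem}\label{thm:hyp}
To each colored prime chordal graph $X$ one can assign, in polynomial time, a colored hypergraph $H(X)$ so that
\begin{enumerate}
\item[(i)] $X\cong X'$ if and only if $H(X)\cong H(X')$,
\item[(ii)] each vertex color class of $H(X)$ has size at most $3\ell(X)$.
\end{enumerate}
\end{theorem}

The vertices of $H(X)$, constructed in Section~\ref{sec:hyp}, are the connected sets that appear when we remove a canonical clique from $X$ and recurse on the components. Their colors record a few cardinalities. In Section~\ref{sec:bound} we show that two sets of the same color cannot follow one another along an unbranched path of the representing tree if they have the same parent, because this would produce a module. Large color classes therefore require many branchings. Theorems~\ref{thm:iso} and~\ref{thm:aut} are deduced in Section~\ref{sec:alg}.

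Let us compare this with the earlier proofs. Both treat interval subgraphs separately, and then have to combine the symmetries of these subgraphs with those of the rest of the graph. For this, \cite{ANPZ} uses the $2$-dimensional Weisfeiler--Leman algorithm, coherent configurations and canonical trees of interval graphs, and extends the test of~\cite{ADKT} to hypergraphs of order~$3$. The proof in~\cite{AH-T} uses a recursive extraction of interval fragments, a tower of groups, and an algorithm for interval graphs with marked cliques, later reworked with PQ-trees in~\cite{AH-sets}. Once the modules are removed, none of these constructions is needed. Apart from textbook facts, we use only the theorem of~\cite{ADKT} on ordinary hypergraphs, which is also used in~\cite{ANPZ}. All the group theory is confined to that theorem.

Several ideas are borrowed. Reducing to hypergraphs with bounded color classes, and counting the branchings of the tree, come from~\cite{ANPZ}. A canonical decomposition into levels of bounded size appears in~\cite{AH-T}. Both papers use the fact that neighborhoods in a clique shrink as one moves away from it in the tree. The procedure in Lemma~\ref{lem:evap} is the evaporation of H\'ebert-Johnson, Lokshtanov and Vigoda~\cite{HLV}. Lemma~\ref{lem:linear} is a relative of the classical fact that the maximal cliques of a prime interval graph have an essentially unique consecutive arrangement; see~\cite{HM}.

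\section{Preliminaries}

\subsection{Graphs}
Let $X$ be a finite simple graph with vertex set $\Omega$, and let $\Delta\subseteq\Omega$. The subgraph induced by $\Delta$ is denoted by $X_\Delta$. We call $\Delta$ \emph{connected} if it is nonempty and $X_\Delta$ is connected. The set of vertices outside $\Delta$ with a neighbor in $\Delta$ is denoted by $\partial\Delta$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices, and a vertex is \emph{simplicial} if its neighbors form a clique. By Dirac's lemma~\cite{Dirac}, a chordal graph that is not complete has two nonadjacent simplicial vertices.

The vertices of a tree $T$ are called \emph{nodes}, and subtrees are identified with their node sets. A \emph{representation} of $X$ on $T$ assigns a nonempty subtree $R(\alpha)$ to each $\alpha\in\Omega$, so that distinct vertices are adjacent exactly when their subtrees meet. Restricting $R$ shows that $\fK_\ell$ is closed under taking induced subgraphs. We put $R(\Delta)=\bigcup_{\alpha\in\Delta}R(\alpha)$; this is a subtree if $\Delta$ is connected.

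We use two standard facts on trees. Pairwise intersecting subtrees have a common node (the \emph{Helly property}). A tree with at least two nodes has exactly
\begin{equation}\label{eq:leaves}
2+\sum_t\max\{\deg t-2,\,0\}
\end{equation}
leaves, where $t$ runs over its nodes.

\subsection{Modules}
A vertex outside $\Delta$ \emph{splits} $\Delta$ if it has both a neighbor and a non-neighbor in $\Delta$. A nonempty set that is split by no vertex is a \emph{module}. A graph is \emph{prime} if it has at least three vertices and its only modules are $\Omega$ and the singletons. A prime graph is connected and not complete.

Between two disjoint modules, either all edges or no edges are present. Hence a partition of $\Omega$ into modules defines a \emph{quotient graph}, which is isomorphic to an induced subgraph of~$X$.

\begin{theorem}[Gallai~\cite{Gallai}; see also~\cite{HP}]\label{thm:gallai}
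Let $|\Omega|\ge2$. Define $\pi(X)$ to be the set of components of $X$ if $X$ is disconnected, the set of components of the complement of $X$ if the complement is disconnected, and the set of maximal modules other than $\Omega$ otherwise. Then $\pi(X)$ is a partition of $\Omega$ into at least two modules, and it can be found in polynomial time. The quotient is edgeless, complete or prime, respectively.
\end{theorem}

\subsection{Colorings and hypergraphs}
A \emph{colored graph} has colors on its vertices; colors play no role in the definition of modules. A \emph{hypergraph} is a finite set of vertices with a set of subsets, called hyperedges. In a \emph{colored hypergraph}, both vertices and hyperedges have colors. Isomorphisms must preserve all colors.

\begin{theorem}[Arvind, Das, K\"obler and Toda~\cite{ADKT}]\label{thm:adkt}
Isomorphism of two colored hypergraphs can be tested in time $(2^bN)^{O(1)}$, where $N$ is the input size and $b$ is the largest size of a vertex color class.
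\end{theorem}

Colors on hyperedges add no generality here. For each such color, one can add a new vertex, with a color of its own, to all hyperedges of that color.

\section{The hypergraph of a prime chordal graph}\label{sec:hyp}

In this section and the next, $X$ is a colored prime chordal graph with vertex set~$\Omega$.

\subsection{Pieces}
A \emph{piece} is a connected set $Z\subseteq\Omega$ such that $\partial Z$ is a clique. For example, $\Omega$ is a piece. We first show how to extend $\partial Z$ to a larger clique without making any choices.

\begin{lemma}\label{lem:evap}
Let $Z$ be a piece. Start with $K=Z$ and, while $K\cup\partial Z$ is not a clique, delete from $K$ simultaneously all its vertices that are simplicial in $X_{K\cup\partial Z}$. This procedure stops after fewer than $|Z|$ rounds with $K\ne\varnothing$.
\end{lemma}

\begin{proof}
Initially, $K$ is connected and every vertex of $\partial Z$ has a neighbor in $K$. It suffices to show that each round makes $K$ smaller and preserves these two properties.

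Suppose that $X_{K\cup\partial Z}$ is not complete. It has two nonadjacent simplicial vertices. One of them is outside the clique $\partial Z$, so $K$ becomes smaller. Adjacent simplicial vertices have the same closed neighborhood. Hence, if all vertices of $K$ were simplicial, they would all have the closed neighborhood $K\cup\partial Z$, and this set would be a clique. So some $\alpha\in K$ survives the round. Every other vertex of $K\cup\partial Z$ is joined to $\alpha$ by an induced path with inner vertices in $K$. The inner vertices of an induced path are not simplicial, so they survive too. This preserves both properties.
\end{proof}

For a piece $Z$, put
\begin{align*}
U(Z)&=\{\alpha\in Z:\ \alpha\text{ is adjacent to all vertices of }\partial Z\},\\
B(Z)&=\{\alpha\in U(Z):\ \alpha\text{ has a neighbor in }Z\setminus U(Z)\}.
\end{align*}
The \emph{head} $K(Z)$ of $Z$ is $B(Z)$ if this set is a nonempty clique, and is the set $K$ produced by Lemma~\ref{lem:evap} otherwise. (The preference for $B(Z)$ is needed only in Lemma~\ref{lem:linear}.) In both cases $K(Z)$ is a nonempty subset of $Z$, and
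\[
\bag(Z):=K(Z)\cup\partial Z
\]
is a clique.

The \emph{children} of $Z$ are the vertex sets of the components of $X_{Z\setminus K(Z)}$. Every child $Y$ satisfies $\partial Y\subseteq\bag(Z)$, and so is again a piece. Starting from $\Omega$, at depth~$0$, and taking children repeatedly, we obtain a rooted tree $\cP$ of pieces. From now on, we consider only pieces in $\cP$. By induction on the depth, distinct pieces of the same depth are disjoint and have no edges between them. The heads partition $\Omega$, so $|\cP|\le|\Omega|$.

\subsection{The hypergraph}
The \emph{label} of a child $Y$ of $Z$ is the triple
\[
\lambda(Y)=\bigl(|Y|,\ |\partial Y|,\ |\partial Y\cap\partial Z|\bigr).
\]
Two distinct children of the same piece are \emph{alike} if their labels are equal. The \emph{multiplicity} $m(Y)$ is the number of children of $Z$ with label $\lambda(Y)$, including $Y$ itself. If $\Omega=Y_0,Y_1,\dots,Y_d=Y$ is the path from the root to $Y$ in $\cP$, then the \emph{color} of $Y$ is the sequence
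\[
\bigl(\lambda(Y_1),m(Y_1)\bigr),\ \dots,\ \bigl(\lambda(Y_d),m(Y_d)\bigr).
\]

The hypergraph $H(X)$ has the vertex set $\cP$, colored in this way. For each $\alpha\in\Omega$ it has the hyperedge
\[
e_\alpha=\{Y\in\cP:\ \alpha\in\bag(Y)\},
\]
which receives the color of $\alpha$. The next lemma shows that this is well defined.

\begin{lemma}\label{lem:inter}
Let $\alpha,\beta\in\Omega$ be distinct. Then $\alpha$ and $\beta$ are adjacent if and only if $e_\alpha\cap e_\beta\ne\varnothing$. Moreover, $e_\alpha\ne e_\beta$.
\end{lemma}

\begin{proof}
Two vertices in a common bag are adjacent. Conversely, let $\alpha\in K(Y)$ and $\beta\in K(Z)$ be adjacent, where the depth of $Y$ is at least that of $Z$. Either $Y=Z$, or $Y$ is disjoint from $K(Z)$ and then $\beta\in\partial Y$. In both cases $Y\in e_\alpha\cap e_\beta$. Finally, if $e_\alpha=e_\beta$, then $\{\alpha,\beta\}$ is a module by the first statement, contrary to primality.
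\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}(i)]
The construction of $H(X)$ takes polynomial time and involves no choices. Hence an isomorphism from $X$ to $X'$ induces one from $H(X)$ to $H(X')$. The converse holds because, by Lemma~\ref{lem:inter}, the colored graph $X$ is the intersection graph of the colored hyperedges of $H(X)$.
\end{proof}

\section{Bounding the color classes by the leafage}\label{sec:bound}

Fix a representation $R$ of $X$ on a tree $T$ with $\ell=\ell(X)$ leaves; it is used only in the analysis. As $X$ is not complete, $T$ has at least two nodes. The \emph{weight} of a piece $Y$ is
\[
w(Y)=\sum_{t\in R(Y)}\max\{\deg_T t-2,\,0\}.
\]
Pieces of the same depth have disjoint subtrees $R(Y)$. So by~\eqref{eq:leaves},
\begin{equation}\label{eq:weight}
\text{the pieces of any fixed depth have total weight at most }\ell-2.
\end{equation}
A piece $Y\ne\Omega$ is called \emph{linear} if $R(Y)$ is a path, and one of the ends of this path belongs to $R(\sigma)$ for all vertices $\sigma$ that split $Y$.

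\begin{lemma}\label{lem:alike}
Let $Y$ and $Y'$ be alike, and let $\alpha$ be a vertex of $Y$ with the fewest neighbors in $\partial Y$. Then some vertex of $\partial Y'$ is not adjacent to $\alpha$.
\end{lemma}

\begin{proof}
Suppose not. Then $\partial Y'\subseteq\partial Y$, and so $\partial Y'=\partial Y$, since the labels are equal. By the choice of $\alpha$, every vertex of $Y$ is adjacent to all of $\partial Y$. Thus $Y$ is a module, and $|Y|=1$ by primality. Comparing labels again gives $|Y'|=1$. But then $Y\cup Y'$ is a module of size two, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $Y$ be a child of $Z$ with $m(Y)\ge2$. Then
\begin{enumerate}
\item[(1)] $m(Y)\le w(Z)+2$,
\item[(2)] if $w(Y)=0$, then $Y$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Helly property, the subtrees $R(\sigma)$ with $\sigma\in\bag(Z)$ have a common node $t$. It lies in $R(Z)$, because $K(Z)\ne\varnothing$.

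(1) Let $Y_1,\dots,Y_m$ be the children of $Z$ with label $\lambda(Y)$. Choose $\alpha_i\in Y_i$ with the fewest neighbors in $\partial Y_i$, and a node $p_i\in R(\alpha_i)$. Suppose that $p_i$ lies on the path from $t$ to $p_j$, where $i\ne j$. For every $\sigma\in\partial Y_j$, the subtree $R(\sigma)\cup R(Y_j)$ contains $t$ and $p_j$, and hence contains $p_i$. Since $p_i\notin R(Y_j)$, we get $p_i\in R(\sigma)$. So $\alpha_i$ is adjacent to all of $\partial Y_j$, contrary to Lemma~\ref{lem:alike}.

It follows that $p_1,\dots,p_m$ are distinct leaves of the union of the paths from $t$ to these nodes. This union is a subtree of $R(Z)$, so it has at most $w(Z)+2$ leaves by~\eqref{eq:leaves}.

(2) We may choose $t$ outside $R(Y)$. Indeed, if $t\in R(Y)$, then $\partial Y=\bag(Z)$. Take $Y'$ such that $Y$ and $Y'$ are alike. Then $\partial Y'=\bag(Z)$ as well, so the Helly property allows us to choose $t$ in $R(Y')$ instead.

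Since $w(Y)=0$, all nodes of $R(Y)$ have degree at most $2$ in $T$. Thus $R(Y)$ is a path, and its node nearest to $t$ is one of its ends. For every $\sigma\in\partial Y$, the subtree $R(\sigma)$ contains $t$ and meets $R(Y)$, so it contains this end.
\end{proof}

\begin{lemma}\label{lem:linear}
Every child of a linear piece is linear and has multiplicity~$1$.
\end{lemma}

\begin{proof}
Let $Z$ be a linear piece with at least one child. Then $|Z|>1$ and $Z\ne\Omega$, so some vertex splits $Z$. Number the nodes of the path $R(Z)$ by $1,2,\dots$, starting from the end given by linearity. For each $\sigma$ splitting $Z$, the set $R(\sigma)\cap R(Z)$ is an initial segment. Let $[1,a]$ be the shortest of these segments, and let $\sigma_0$ be a vertex giving it.

Write $U=U(Z)$, $B=B(Z)$ and $W=Z\setminus U$. The vertices of $\partial Z$ that do not split $Z$ are adjacent to all of $Z$. Therefore
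\[
U=\{\alpha\in Z:\ \min R(\alpha)\le a\},
\]
and $W$ is the set of non-neighbors of $\sigma_0$ in $Z$. Both sets are nonempty. Put $b=\min R(W)$, so that $b>a$. A vertex $\alpha\in U$ has a neighbor in $W$ if and only if $b\in R(\alpha)$. Hence $[a,b]\subseteq R(\alpha)$ for all $\alpha\in B$, and $B$ is a clique. It is nonempty because $Z$ is connected. Thus $K(Z)=B$.

There are no edges between $W$ and $U\setminus B$, so each child of $Z$ lies in one of these sets. A child $Y\subseteq U\setminus B$ has $\partial Z\subseteq\partial Y$, whereas a child $Y\subseteq W$ has $\sigma_0\notin\partial Y$. So children in different sets differ in the third entry of their labels.

Now let $(M,t)$ be either $(W,a)$ or $(U\setminus B,b)$. In both cases:
\begin{itemize}
\item $R(M)$ lies strictly on one side of $t$ in the path $R(Z)$;
\item each $\sigma\in\partial Z\cup B$ is adjacent to all of $M$ or satisfies $t\in R(\sigma)$.
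\end{itemize}
Let $Y\subseteq M$ be a child of $Z$; recall that $\partial Y\subseteq\partial Z\cup B$. If $\sigma$ splits $Y$, then $R(\sigma)$ contains $t$ and meets the path $R(Y)$, so it contains the end of $R(Y)$ nearest to $t$. Thus $Y$ is linear.

Finally, let $Y,Y'\subseteq M$ be distinct children, named so that $R(Y)$ lies between $t$ and $R(Y')$. If $\sigma\in\partial Y'$ and $t\in R(\sigma)$, then $R(Y)\subseteq R(\sigma)$. So every vertex of $\partial Y'$ is adjacent to all of $Y$. By Lemma~\ref{lem:alike}, $Y$ and $Y'$ are not alike.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}(ii)]
Let $\cC$ be the class of pieces of color $(\lambda_1,m_1),\dots,(\lambda_d,m_d)$. For $0\le k\le d$, let $\cC_k$ be the set of pieces of depth $k$ that contain a member of $\cC$. Then $\cC_0=\{\Omega\}$, $\cC_d=\cC$, and
\[
|\cC_k|\le m_k\,|\cC_{k-1}|\qquad(1\le k\le d).
\]
If at most one $m_k$ exceeds $1$, then $|\cC|\le\ell$ by Lemma~\ref{lem:mult}(1) and~\eqref{eq:weight}. Otherwise, let $i<j$ be the last two indices at which $m_k>1$. Then $|\cC|\le m_j|\cC_i|$.

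Take any $A\in\cC_i$. It has a descendant $Y\in\cC_j$, and $m(Y)=m_j>1$. By repeated use of Lemma~\ref{lem:linear}, $A$ is not linear. Since $m(A)=m_i>1$, Lemma~\ref{lem:mult}(2) gives $w(A)\ge1$. The parent of $Y$ is contained in $A$, so Lemma~\ref{lem:mult}(1) gives
\[
m_j\le w(A)+2\le 3w(A).
\]
Summing over $A\in\cC_i$ and using~\eqref{eq:weight}, we obtain
\[
|\cC|\le m_j|\cC_i|\le3\sum_{A\in\cC_i}w(A)\le3(\ell-2).\qedhere
\]
\end{proof}

\section{The algorithm and the proofs of Theorems~\ref{thm:iso} and~\ref{thm:aut}}\label{sec:alg}

The algorithm sorts the subgraphs in the modular decompositions of the two inputs into isomorphism types, from the smallest to the largest.

\medskip
\centerline{\bf Isomorphism test}
\medskip

\noindent{\bf Input:} colored chordal graphs $X$ and $X'$, each with $n$ vertices.

\noindent{\bf Output:} whether $X\cong X'$.
\smallskip

\noindent{\bf Step 1.} Start a list with $X$ and $X'$. For each listed graph $F$ with at least two vertices, add to the list the colored subgraphs induced by the classes of $\pi(F)$.
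\smallskip

\noindent{\bf Step 2.} Give two listed one-vertex graphs the same type exactly when their colors agree.
\smallskip

\noindent{\bf Step 3.} For $s=2,\dots,n$, do the following. For each listed graph $F$ with $s$ vertices, form the quotient $Q(F)$ of $F$ by $\pi(F)$, and color each of its vertices by the type of the corresponding subgraph. Give these graphs new types, so that $F$ and $F'$ get the same type exactly when $Q(F)\cong Q(F')$. To compare two complete or two edgeless quotients, count the vertices of each color. To compare two prime quotients, apply Theorem~\ref{thm:adkt} to $H(Q(F))$ and $H(Q(F'))$. Quotients of different kinds are not isomorphic.
\smallskip

\noindent{\bf Step 4.} Answer yes if and only if $X$ and $X'$ have the same type.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The comparisons in Step~3 are correct by Theorems~\ref{thm:gallai} and~\ref{thm:hyp}(i). We check by induction on the number of vertices that listed graphs $F$ and $F'$ have the same type if and only if they are isomorphic. This is clear for one vertex. In general, an isomorphism from $F$ to $F'$ takes $\pi(F)$ to $\pi(F')$, and so induces an isomorphism of the colored quotients. Conversely, an isomorphism of the colored quotients matches each class of $\pi(F)$ with a class of $\pi(F')$ inducing an isomorphic subgraph. Since the classes are modules, isomorphisms between the matched subgraphs combine into one from $F$ to $F'$.

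The list has fewer than $4n$ members, so there are $O(n^2)$ comparisons. If $X,X'\in\fK_\ell$, then every quotient is in $\fK_\ell$, being isomorphic to an induced subgraph of $X$ or $X'$. By Theorems~\ref{thm:hyp}(ii) and~\ref{thm:adkt}, each comparison takes time $2^{O(\ell)}n^{O(1)}$. Everything else takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
We use the standard reduction to isomorphism testing~\cite{Mathon}. Theorem~\ref{thm:iso} decides whether a color preserving partial injection $g$ on $\Omega$ extends to an automorphism of $X$: take two copies of $X$ and, for each $\alpha$ in the domain of $g$, give one new color to $\alpha$ in the first copy and to $g(\alpha)$ in the second. If an extension exists, we find one with $O(n^2)$ such tests, by enlarging the domain one vertex at a time.

Let $\Omega=\{\alpha_1,\dots,\alpha_n\}$. For all $i\le j$, find an automorphism that fixes $\alpha_1,\dots,\alpha_{i-1}$ and takes $\alpha_i$ to $\alpha_j$, if there is one. These automorphisms form coset representatives along the chain of pointwise stabilizers, and so generate $\aut(X)$. In total, $O(n^4)$ tests are made.
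\end{proof}

\section{Concluding remarks}

The bound in Theorem~\ref{thm:hyp}(ii) has the right order for our construction. A star with $\ell\ge2$ edges, each subdivided once, is a prime graph in $\fK_\ell$, and its root piece has $\ell$ pairwise alike children. Primality is essential, since an unsubdivided star is an interval graph and would give arbitrarily many such children.

Any other hypergraph isomorphism test may be used in Step~3. Neuen~\cite{Neuen} decides whether two hypergraphs are isomorphic via an element of a given permutation group in time $N^{O((\log d)^c)}$, where $N$ is the input size and $c$ is an absolute constant, provided that all composition factors of the group embed in the symmetric group of degree~$d$. The permutations preserving our vertex colors form such a group with $d=3\ell$. Hence isomorphism in $\fK_\ell$ can also be tested in time $n^{O((\log 3\ell)^c)}$. It would be interesting to know whether the two bounds can be combined into $2^{(\log\ell)^{O(1)}}n^{O(1)}$.

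\begin{thebibliography}{99}

\bibitem{AH-T}
D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and P.~Hlin\v{e}n\'y, \emph{Isomorphism testing for $T$-graphs in FPT}, WALCOM 2022, Lecture Notes in Comput. Sci. \textbf{13174}, 239--250; arXiv:2111.10910.

\bibitem{AH-sets}
D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and P.~Hlin\v{e}n\'y, \emph{Automorphisms of set families and of families of cliques in an interval graph in FPT time}, arXiv:2202.12664 (2022).

\bibitem{ADKT}
V.~Arvind, B.~Das, J.~K\"obler and S.~Toda, \emph{Colored hypergraph isomorphism is fixed parameter tractable}, Algorithmica \textbf{71} (2015), 120--138.

\bibitem{ANPZ}
V.~Arvind, R.~Nedela, I.~Ponomarenko and P.~Zeman, \emph{Testing isomorphism of chordal graphs of bounded leafage is fixed-parameter tractable}, arXiv:2107.10689 (2021).

\bibitem{Babai}
L.~Babai, \emph{Graph isomorphism in quasipolynomial time}, STOC 2016, 684--697.

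\bibitem{Dirac}
G.~A.~Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem{Gallai}
T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 25--66.

\bibitem{Gavril}
F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J.~Combin. Theory Ser.~B \textbf{16} (1974), 47--56.

\bibitem{HP}
M.~Habib and C.~Paul, \emph{A survey of the algorithmic aspects of modular decomposition}, Comput. Sci. Rev. \textbf{4} (2010), 41--59.

\bibitem{HLV}
\'U.~H\'ebert-Johnson, D.~Lokshtanov and E.~Vigoda, \emph{Counting and sampling labeled chordal graphs in polynomial time}, arXiv:2308.09703 (2023).

\bibitem{HM}
W.-L.~Hsu and T.-H.~Ma, \emph{Fast and simple algorithms for recognizing chordal comparability graphs and interval graphs}, SIAM J. Comput. \textbf{28} (1999), 1004--1020.

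\bibitem{LMW}
I.-J.~Lin, T.~A.~McKee and D.~B.~West, \emph{The leafage of a chordal graph}, Discuss. Math. Graph Theory \textbf{18} (1998), 23--48.

\bibitem{LPPS}
D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh, \emph{Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth}, SIAM J. Comput. \textbf{46} (2017), 161--189.

\bibitem{LB}
G.~S.~Lueker and K.~S.~Booth, \emph{A linear time algorithm for deciding interval graph isomorphism}, J.~ACM \textbf{26} (1979), 183--195.

\bibitem{Mathon}
R.~Mathon, \emph{A note on the graph isomorphism counting problem}, Inform. Process. Lett. \textbf{8} (1979), 131--132.

\bibitem{Neuen}
D.~Neuen, \emph{Hypergraph isomorphism for groups with restricted composition factors}, ACM Trans. Algorithms \textbf{18} (2022); arXiv:2002.06997.

\bibitem{Schweitzer}
P.~Schweitzer, \emph{Towards an isomorphism dichotomy for hereditary graph classes}, arXiv:1411.1977 (2014).

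\end{thebibliography}

\end{document}
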